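\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A Beurling--Nyman criterion for linear independence]{A Beurling--Nyman criterion for the linear independence of zeros of Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Beurling--Nyman criterion decides whether a half-plane is free of zeros of a Dirichlet series. We show that the same approximation problem, posed in a suitable space $L^p$, also decides whether the zeros on the boundary are simple and have linearly independent ordinates. In particular, the Riemann Hypothesis, the simplicity of the zeros of $\zeta$ and their linear independence are together equivalent to one invariance property of distances to sums of fractional parts. The proof rests on an asymptotic formula for these distances, valid for all $1\le p<\infty$, which needs no Euler product and no functional equation.
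\end{abstract}

\maketitle

\section{Introduction}

This article is about the zeros that a Dirichlet series may have on the boundary of a zero-free half-plane. For the Riemann zeta function, three things are expected. The half-plane $\Re(s)>1/2$ should contain no zero, the zeros on its boundary should be simple, and their positive ordinates should be linearly independent over $\QQ$. The last statement is the hypothesis under which Ingham \cite{In42} showed that $x^{-1/2}\sum_{n\le x}\mu(n)$ is unbounded. Its extension to Dirichlet $L$-functions underlies the work of Rubinstein and Sarnak \cite{RS} on Chebyshev's bias.

The first statement is known to be an approximation problem. Nyman \cite{Ny} proved that it holds exactly when $\chi_{(0,1)}$ is a limit in $L^2(0,1)$ of suitable combinations of the functions $\{\alpha/t\}$, $0<\alpha\le1$. Beurling \cite{Be} treated the half-plane $\Re(s)>1/p$ by means of $L^p(0,1)$, and B\'aez-Duarte \cite{BD} showed that the values $\alpha=1/n$ suffice in Nyman's theorem. The criterion was carried over to the Selberg class by de Roton \cite{dR07,dR09}; see also \cite{DO}. Nikolski \cite{Ni} turned distances into explicit zero-free discs. Delaunay, Fricain, Mosaki and Robert \cite{DFMR} obtained both the discs and the criterion for a class of Dirichlet series defined by growth conditions alone. We work in their class.

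The zeros on the boundary govern the speed of approximation. Let $d_N$ be the distance in $L^2(0,\infty)$ from $\chi_{(0,1)}$ to the span of $\{1/nt\}$, $n\le N$. B\'aez-Duarte, Balazard, Landreau and Saias \cite{BBLS} gave a lower bound for $d_N$, which Burnol \cite{Bu} improved to
\begin{equation}\label{eq:burnol}
\liminf_{N\to\infty}d_N^2\log N\ge\sum_{\Re(\rho)=1/2}\frac{m_\rho^2}{|\rho|^2},
\end{equation}
where $m_\rho$ is the multiplicity of the zero $\rho$. Upper bounds are due to Balazard and de Roton \cite{BR} under the Riemann Hypothesis, and to Bettin, Conrey and Farmer \cite{BCF}, who obtained equality under a further hypothesis on $\zeta'(\rho)$. There is an older analogue on the circle, due to Grenander and Rosenblatt \cite{GR}. In all these results each zero contributes separately, and relations between the ordinates leave no trace.

Our aim is to show that such relations become visible when one keeps the critical line but changes the exponent. We find the asymptotic behaviour of the distance in $L^p$ for every $1\le p<\infty$. The constant is a quotient norm on the Bohr compactification of $\RR$. We deduce criteria for linear independence in which the zeros are not mentioned. Roughly speaking, the three statements above hold if and only if the cost of approximating a function depends only on the modulus of its Mellin transform on the critical line. We know of no earlier criterion of Beurling--Nyman type for linear independence.

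Zero-free half-planes have recently become available. The half-plane $\Re(s)>7/8$ is obtained for all Dirichlet $L$-functions in \cite{OA}, and a proof of the Riemann Hypothesis for these functions has been announced by Alp\"oge, as reported in \cite{So}. We use neither result. We do not enlarge any known zero-free region, and we do not prove linear independence: our results are equivalences and an asymptotic formula.

\section{Notations and statements of the main results}

We write $\Pi_\sigma=\{s:\Re(s)>\sigma\}$ and $\hat f(t)=\int_\RR f(u)e^{-itu}\,du$. Throughout, $L(s)=\sum_{n\ge1}a_nn^{-s}$ has the following properties.
\begin{itemize}
\item We have $a_1\ne0$, and $a_n\ll_\eps n^\eps$ for each $\eps>0$.
\item For some $\sigma_0\in[0,1)$, it extends meromorphically to $\Pi_{\sigma_0}$. Its only possible pole is at $s=1$, of order $m_L\ge0$.
\item The function $(s-1)^{m_L}L(s)$ is bounded by a power of $2+|s|$ in $\Pi_\sigma$, for each $\sigma>\sigma_0$.
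\end{itemize}
We fix $r\in(\sigma_0,1)$ and $p\in[1,\infty)$, and we let $q$ be the conjugate exponent of $p$. We denote by $Z$ the set of distinct zeros $\rho=r+i\gamma$ of $L$ on the line $\Re(s)=r$, and by $m_\rho$ their multiplicities.

Let $F(s)=\sum f_nn^{-s}$ be of the form $D+LA$, where $D$ and $A$ are Dirichlet polynomials. We put
\[
\Sigma_F(u)=e^{-ru}\Big(\sum_{n\le e^u}f_n-\res\big(F(s)e^{us}/s,\ s=1\big)\Big)\qquad(u\in\RR).
\]
Multiplying $F$ by $n^{r-s}$ translates $\Sigma_F$ to the right by $\log n$. A polynomial $A(s)=\sum_{n\le N}c_nn^{-s}$ is said to have length at most $N$. It is \emph{admissible} if it vanishes to order $m_L$ at $s=1$, and then $\Sigma_{LA}$ vanishes on $(-\infty,0)$. We study the distances
\[
d_p(N,D)=\inf\big\{\|\Sigma_{D-LA}\|_{L^p(\RR)}:\ A\text{ admissible of length at most }N\big\}.
\]
For $L=\zeta$, $r=1/2$ and $D(s)=\sum e_nn^{-s}$, the substitution $t=e^{-u}$ gives
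\begin{equation}\label{eq:zeta}
d_p(N,D)^p=\inf_{\sum c_n/n=0}\int_0^1\Big|\sum_ne_n\chi_{(0,1/n)}(t)+\sum_{n\le N}c_n\Big\{\frac1{nt}\Big\}\Big|^pt^{p/2}\,\frac{dt}t.
\end{equation}
The weight keeps the line $\Re(s)=1/2$ in place as $p$ varies, in contrast with \cite{Be}.

Two Dirichlet polynomials $D,D'$ with real coefficients are called \emph{equimodular} if $|D|=|D'|$ on the line $\Re(s)=r$. Note that $N^{r-s}D'$ then has the same modulus too. Our main result is the following.

\begin{Thm}\label{thm:main}
Suppose that the $a_n$ are real, that $1<p<\infty$, and that $q$ is not an even integer. The following assertions are equivalent.
\begin{enumerate}
\item[(i)] The function $L$ has no zero in $\Pi_r$, its zeros on the line $\Re(s)=r$ are simple, and their positive ordinates are linearly independent over $\QQ$.
\item[(ii)] For all equimodular $D,D'$, the sequences
\[
(\log N)^{1/q}\,d_p(N^2,D)\quad\text{and}\quad(\log N)^{1/q}\,d_p(N^2,N^{r-s}D')
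\]
tend to the same finite limit.
\end{enumerate}
\end{Thm}

The restriction on $q$ cannot be dropped from our argument. If $q=2k$, then (ii) detects only relations with at most $2k$ terms, and if $p=2$ it detects none (Remark~\ref{rem:even}). For the zeta function the normalizing factor can be left out.

\begin{Cor}\label{cor:zeta}
Let $p$ be as in Theorem~\ref{thm:main}, for instance $p=3$, and let $d_p$ be given by \eqref{eq:zeta}. Then the relation
\[
d_p(N^2,D)\sim d_p(N^2,N^{1/2-s}D')\qquad(N\to\infty)
\]
holds for all non-zero equimodular $D,D'$ if and only if the Riemann Hypothesis is true, the zeros of $\zeta$ are simple, and their positive ordinates are linearly independent over $\QQ$.
\end{Cor}

For $p=1$ the multiplicities play no part, and no bound on the length is needed. We write $d_1(D)=\inf_Nd_1(N,D)$.

\begin{Thm}\label{thm:L1}
Suppose that the $a_n$ are real and that $\Sigma_L\in L^1(\RR)$. The following assertions are equivalent.
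\begin{enumerate}
\item[(i)] The function $L$ has no zero in $\Pi_r$, and the positive ordinates of the points of $Z$ are linearly independent over $\QQ$.
\item[(ii)] We have $d_1(D)=d_1(D')$ for all equimodular $D,D'$.
\item[(iii)] We have $d_1(D)=\sup_{\rho\in Z}|D(\rho)/\rho|$ for all $D$ with real coefficients.
\end{enumerate}
\end{Thm}

Here and below an empty supremum is $0$. Both theorems come from an asymptotic formula. Let $\BB$ be the Bohr compactification of $\RR$, with its Haar probability measure. A \emph{profile} is a finite sum $G(v,u)=\sum_\omega G_\omega(v)e^{i\omega u}$ with $\omega\in\RR$ and smooth coefficients $G_\omega$. We write $[G]_p$ for its norm in $L^p([0,1]\times\BB)$. Let $\mathcal P$ be the space of profiles
\[
P(v,u)=\sum_{\rho\in Z}P_\rho(v)e^{-i\gamma u},\qquad P_\rho\text{ a polynomial of degree less than }m_\rho.
\]
For a family $w=(w_\rho)_{\rho\in Z}$ and $\theta\in[0,1]$, we define
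\[
C_{p,\theta}(w)=\sup\Big\{\Big|\sum_{\rho\in Z}w_\rho P_\rho(\theta)\Big|:\ P\in\mathcal P,\ [P]_q\le1\Big\}.
\]
Finally we set $w(D)=(D(\rho)/\rho)_{\rho\in Z}$.

\begin{Thm}\label{thm:asymp}
Suppose that $L$ has no zero in $\Pi_r$. Let $1\le p<\infty$, $0\le\theta\le1/2$ and $M=\lfloor N^\theta\rfloor$. For every Dirichlet polynomial $D$,
\[
\lim_{N\to\infty}(\log N)^{1/q}\,d_p(N,M^{r-s}D)=C_{p,\theta}(w(D))<\infty.
\]
\end{Thm}

We record three elementary facts, which do not assume a zero-free half-plane.

First, let $A$ be admissible and $\Sigma_{D-LA}\in L^p$. By analytic continuation,
\[
\int_0^\infty\Sigma_{D-LA}(u)e^{(r-s)u}\,du=\frac{D(s)-L(s)A(s)}s\qquad(s\in\Pi_r).
\]
Hence each zero $\rho_0\in\Pi_r$ of $L$ gives
\begin{equation}\label{eq:disc}
|D(\rho_0)/\rho_0|\le d_p(N,D)\,\|e^{(r-\rho_0)u}\|_{L^q(0,\infty)}.
\end{equation}

Secondly, let $S(s)$ be the polar part of $L(s)/s$ at $1$. The integral of $\Sigma_L(u)e^{(r-s)u}$ over $(0,\infty)$ is $L(s)/s-S(s)$ when $\Re(s)>1$. Its integral over $(-\infty,0)$ is $S(s)$ when $\Re(s)<1$. So, if $\Sigma_L\in L^1$, then for $F=D+LA$ we have
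\begin{equation}\label{eq:FT}
\widehat{\Sigma_F}(t)=F(r+it)/(r+it).
\end{equation}

Thirdly, by Vandermonde's determinant, any $A$ can be made admissible by adding a combination of $n^{-s}$, $n\le m_L$. If $\Sigma_L\in L^p$, the resulting polynomial $A^*$ satisfies
\begin{equation}\label{eq:adm}
\|\Sigma_{LA^*}-\Sigma_{LA}\|_p\ll\sum_{j<m_L}|A^{(j)}(1)|.
\end{equation}

Section~\ref{sec:local} describes $L$ near the line $\Re(s)=r$. The approximating polynomials are built in Section~\ref{sec:poly}, and Theorem~\ref{thm:asymp} is proved in Section~\ref{sec:asymp}. Theorems~\ref{thm:main} and~\ref{thm:L1} and Corollary~\ref{cor:zeta} are proved in Section~\ref{sec:LI}. Section~\ref{sec:ex} contains examples.

\section{The function $L$ near the boundary line}\label{sec:local}

\textbf{In Sections~\ref{sec:local} to~\ref{sec:asymp} we assume that $L$ has no zero in $\Pi_r$.}

We put $\ell=\log N$, with $N$ large, and $q_0=\min(q,2)\in(1,2]$. The letters $C$ and $\delta$ denote positive constants independent of $N$ and $t$, which may change from line to line. Fix $\eta_0>0$ with $20\eta_0<\min(r-\sigma_0,1-r)$. For $t\in\RR$ set
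\[
\tau=|t|+20,\qquad\eta=\frac{\eta_0}{\sqrt{\log\log\tau}},\qquad\nu=\frac{\log\tau}{\sqrt{\log\log\tau}}\ge1.
\]
Choose $\sigma_1\ge4$ such that $|L(s)/a_1-1|\le1/2$ for $\Re(s)\ge\sigma_1-1$. Jensen's formula, applied in discs centred on the line $\Re(s)=\sigma_1$, shows that, with multiplicities,
\begin{equation}\label{eq:count}
\#\{\rho:\ L(\rho)=0,\ \Re(\rho)\ge r-\eta_0,\ |\Im(\rho)-t|\le1\}\ll\log\tau.
\end{equation}
We need a smaller count in smaller discs. The argument goes back to Littlewood.

\begin{Lem}\label{lem:local}
Let $s=r+it$.
\begin{enumerate}
\item We have $|1/L(\sigma+it)|\le e^{C\nu}$ for $\sigma\ge r+\eta$, and $|L(s')|\le e^{C\nu}$ for $|s'-s|\le17\eta$.
\item There are zeros $\rho_1,\dots,\rho_n$ of $L$, with $n\le C\nu$, such that
\[
\Big|\frac{L(s')}{L(s'')}\Big|\le e^{C\nu}\prod_{j=1}^n\Big|\frac{s'-\rho_j}{s''-\rho_j}\Big|
\]
whenever $|s'-s|\le3\eta$, $|s''-s|\le3\eta$ and $L(s'')\ne0$.
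\end{enumerate}
\end{Lem}

\begin{proof}
(1) By compactness we may take $|t|$ large. Let $|t'-t|\le1$ and $R=\sigma_1-r$. In the disc of centre $\sigma_1+it'$ and radius $R$, the function $H=\log(L/a_1)$ is analytic and $\Re H\le C\log\tau$. On the concentric circle of radius $1$ we have $|H|\le1$. On the circle of radius $R-\eta/2$, the Borel--Carath\'eodory inequality gives $H\ll\eta^{-1}\log\tau$. By the three circles theorem,
\[
H(\sigma+it')\ll\eta^{-1}(\log\tau)^{1-\delta\eta}\ll\nu\qquad(\sigma\ge r+\eta).
\]
This gives the first bound, and the second one for $\Re(s')\ge r+\eta$.

Now consider the left half of the disc of centre $s+\eta$ and radius $18\eta_0$. We have $\log|L|\le C\nu$ on its diameter and $\log|L|\le C\log\tau$ on its arc. At points within $18\eta$ of the centre, the arc has harmonic measure $O(\eta)$. Since $\eta\log\tau\ll\nu$, the second bound follows.

(2) By (1), we have $|L(s')/L(s+\eta)|\le e^{C\nu}$ for $|s'-s-\eta|\le16\eta$. Let $\rho_1,\dots,\rho_n$ be the zeros within $8\eta$ of $s+\eta$, repeated according to multiplicity. Jensen's formula gives $n\le C\nu$. Landau's lemma \cite[\S3.9, Lemma $\alpha$]{Ti} gives
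\[
\frac{L'}L(s')-\sum_j\frac1{s'-\rho_j}\ll\frac\nu\eta\qquad(|s'-s-\eta|\le4\eta).
\]
It remains to integrate from $s''$ to $s'$.
\end{proof}

\begin{Lem}\label{lem:Sigma}
For some $\delta>0$, the function $e^{\delta|u|}\Sigma_L(u)$ lies in $L^1\cap L^p$.
\end{Lem}

\begin{proof}
By Lemma~\ref{lem:local}, $L(r+it)\ll_\eps\tau^\eps$. Fix $0<\eps<1-1/q_0$. By the Phragm\'en--Lindel\"of principle there is $\sigma\in(\sigma_0,r)$ such that $L(s)\ll\tau^\eps$ for $\Re(s)\ge\sigma$ and $|t|\ge1$. So $L(s)/s-S(s)$ belongs to the Hardy space $H^2(\Pi_\sigma)$, and its boundary values lie in $L^{q_0}$. By the theorems of Paley--Wiener and Hausdorff--Young, $e^{(r-\sigma)u}\Sigma_L(u)$ lies in $L^{\max(p,2)}(0,\infty)$. H\"older's inequality now settles the range $u>0$. For $u<0$, the function $\Sigma_L(u)$ is $e^{(1-r)u}$ times a polynomial.
\end{proof}

The next lemma lets us do all estimates on the Fourier side.

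\begin{Lem}\label{lem:transfer}
Let $D$ be fixed. Let $A$ have length at most $N$ and coefficients $O(N^B)$, and let $g$ be a bounded function supported in $[0,\ell]$. Then $E=\Sigma_{D-LA}-g$ satisfies
\[
\ell^{1/q}\|E\|_p\le c\,\ell^{1/q_0}\|\hat E\|_{q_0}+o(1),
\]
where $c$ depends only on $L$, $r$, $p$ and $B$.
\end{Lem}

\begin{proof}
For $p\ge2$ this is the Hausdorff--Young inequality. Let $p<2$. By Lemma~\ref{lem:Sigma}, the $L^p$ norm of $E$ on $|u|>C\ell$ is $O(1/N)$ if $C$ is large in terms of $B$. On $|u|\le C\ell$ it is at most $(2C\ell)^{1/p-1/2}\|E\|_2$, and we apply Plancherel's formula.
\end{proof}

\section{Approximating polynomials and their profiles}\label{sec:poly}

We start from a smooth truncation of the Dirichlet series of $D/L$. Since $L$ may have about $\nu$ zeros very close together, the cutoff has to be nearly as smooth as compact support allows. We use the classical construction of such functions by infinite convolution; compare \cite{In34}.

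Let $\delta_j=a/(j\log^2(j+1))$, where $a$ is chosen so that $\sum_{j\ge1}\delta_j=1/8$. Let $\kappa$ be the density of $1/8+\sum_j\delta_jU_j$, where the $U_j$ are independent and uniform on $[0,1]$. It is smooth and supported in $[1/8,1/4]$, and
\[
K(z):=\int\kappa(v)e^{vz}\,dv=e^{z/8}\prod_{j\ge1}\frac{e^{\delta_jz}-1}{\delta_jz}.
\]
Therefore
\begin{equation}\label{eq:K}
|K(z)|\le\max\big(e^{\Re(z)/8},e^{\Re(z)/4}\big)\,\Omega(|z|),\qquad\Omega(y)=\prod_{j\ge1}\min\Big(1,\frac2{\delta_jy}\Big).
\end{equation}
For each $k\ge1$ we have $\Omega(y)\le\min(1,2/(\delta_ky))^k$. Taking $k=\lfloor\sqrt y\rfloor$, we get $\Omega(y)\ll e^{-\sqrt y}$. We put
\[
W(v)=\int_v^\infty\kappa=\frac1{2\pi i}\int_{\Re(z)=x}K(z)e^{-vz}\,\frac{dz}z\qquad(x>0).
\]

Since $a_1\ne0$, we can write $D/L=\sum\beta_nn^{-s}$ in some half-plane, with $\beta_n\ll n^C$. We define
\[
A_0(s)=\sum_n\beta_nW\Big(\frac{\log n}\ell\Big)n^{-s},\qquad R=D-LA_0.
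\]
The polynomial $A_0$ has length at most $N^{1/4}$. For $\Re(s)\ge r$ and $x>0$,
\begin{equation}\label{eq:A0}
A_0(s)=\frac1{2\pi i}\int_{\Re(z)=x}\frac DL\Big(s+\frac z\ell\Big)K(z)\,\frac{dz}z.
\end{equation}
This is clear for large $x$, and the contour can be moved by Lemma~\ref{lem:local}(1). For $|s-1|\le(1-r)/3$ we may move it further, to $\Re(z)=-(1-r)\ell/3$. We obtain $A_0=D/L+O(N^{-\delta})$ in that disc. Hence
\begin{equation}\label{eq:A0adm}
A_0^{(j)}(1)\ll N^{-\delta}\qquad(j<m_L).
\end{equation}

\begin{Prop}\label{prop:R}
Let $\Delta(t)$ be the smaller of $\eta$ and the distance from $r+it$ to the set of all zeros of $L$. For each $\eps>0$, uniformly in $t$ and $N$,
\[
R(r+it)\ll_\eps\frac{\tau^\eps}{1+\ell\Delta(t)}.
\]
\end{Prop}

\begin{proof}
Let $s=r+it$ and $J(h)=L(s)D(s+h)/L(s+h)-D(s)$. Since $W(0)=1$, formula \eqref{eq:A0} gives
\begin{equation}\label{eq:RJ}
R(s)=-\frac1{2\pi i}\int_{\Re(z)=x}J(z/\ell)K(z)\,\frac{dz}z.
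\end{equation}
We claim that, for $x=\Re(z)\ge1$,
\begin{equation}\label{eq:J}
|J(z/\ell)|\le B(z):=\Big(2+\frac{|z|}x\Big)^{C\nu}\exp\big(C\log^2(2+|z|)\big).
\end{equation}
Write $h=z/\ell$. Every zero $\rho$ satisfies $|s+h-\rho|\ge\Re(h)$, and so
\[
|s-\rho|\le(1+|z|/x)\,|s+h-\rho|.
\]
If $|h|\le3\eta$, then \eqref{eq:J} follows from Lemma~\ref{lem:local}(2).

Suppose that $|h|>3\eta$. Let $\eta'$ and $\nu'$ be the parameters attached to $t'=t+\Im(h)$. Then $\eta'\ll|h|$ and $\nu'\ll\nu+\log(2+|z|)$. We have
\[
|1/L(s+h)|\le e^{C\nu'}\big(1+\eta'/\Re(h)\big)^{C\nu'}.
\]
Indeed, this follows from Lemma~\ref{lem:local}(1) if $\Re(h)\ge\eta'$. Otherwise we compare $s+h$ with $r+\eta'+it'$ by Lemma~\ref{lem:local}(2). Since $\eta'/\Re(h)\ll|z|/x$ and $|L(s)|\le e^{C\nu}$, we get \eqref{eq:J} again.

If $\Delta=\Delta(t)>0$, then $J$ is analytic for $|h|\le\Delta/2$. It vanishes at $0$, and Lemma~\ref{lem:local}(2) bounds it by $e^{C\nu}$ in this disc. By Schwarz's lemma and \eqref{eq:J}, after increasing $C$,
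\[
\frac{|J(z/\ell)|}{|z|}\le B(z)\min\Big(\frac1{|z|},\frac2{\ell\Delta}\Big)\le\frac{3B(z)}{1+\ell\Delta}.
\]
The final bound also holds if $\Delta=0$.

We now take $x=\nu$ in \eqref{eq:RJ}. With $k=\lceil2C\nu\rceil$, we have for all $y>0$
\[
(2+y/\nu)^k\,\Omega(y)\le\Big(2+\frac2{\delta_k\nu}\Big)^k\le\exp\big(O(\nu\log\log(\nu+20))\big).
\]
We use one factor $\Omega^{1/2}$ in \eqref{eq:K} against the first factor of $B$, and the other against the second. This gives
\[
\int_{\Re(z)=\nu}B(z)|K(z)|\,|dz|\le\exp\big(O(\nu\log\log(\nu+20))\big).
\]
The exponent is $o(\log\tau)$, and the proposition follows.
\end{proof}

For $m\ge1$ we put
\[
g_m(v)=-\frac{d^m}{dv^m}\Big(\frac{v^{m-1}}{(m-1)!}W(v)\Big).
\]
This function is smooth and supported in $[1/8,1/4]$. Integration by parts gives
\begin{equation}\label{eq:gm}
\hat g_m(y)=1-(iy)^m\int_0^\infty\frac{v^{m-1}}{(m-1)!}W(v)e^{-iyv}\,dv.
\end{equation}
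In particular $\hat g_m(y)=1+O(y^m)$, which means that
\begin{equation}\label{eq:moments}
\int g_m(v)Q(v)\,dv=Q(0)\quad\text{for every polynomial $Q$ of degree less than $m$.}
\end{equation}

\begin{Prop}\label{prop:first}
Let $w=w(D)$. There is a function $\eps(T)$, tending to $0$ as $T\to\infty$, such that
\[
\limsup_{N\to\infty}\ \ell^{1/q}\Big\|\Sigma_R(u)-\frac1\ell\sum_{\rho\in Z,\ |\gamma|<T}w_\rho\,g_{m_\rho}(u/\ell)\,e^{i\gamma u}\Big\|_p\le\eps(T).
\]
\end{Prop}

\begin{proof}
By \eqref{eq:FT}, the function inside the norm has Fourier transform
\[
\hat E(t)=\frac{R(r+it)}{r+it}-\sum_{|\gamma|<T}w_\rho\,\hat g_{m_\rho}(\ell(t-\gamma)).
\]
In view of Lemma~\ref{lem:transfer}, we estimate $\ell\int|\hat E|^{q_0}$. We may assume that $\pm T$ are not ordinates of points of $Z$.

Let $\rho\in Z$ with $|\gamma|<T$, let $m=m_\rho$, and fix $y\in\RR$. In \eqref{eq:RJ} we take $x=1$ and $s=\rho+iy/\ell$. By \eqref{eq:J} and dominated convergence,
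\[
R(\rho+iy/\ell)\longrightarrow D(\rho)\Big(1-\frac1{2\pi i}\int_{\Re(z)=1}\Big(\frac{iy}{iy+z}\Big)^mK(z)\,\frac{dz}z\Big)=D(\rho)\hat g_m(y).
\]
The last equality follows from \eqref{eq:gm}, on writing $(iy+z)^{-m}$ as a Laplace transform. Thus $\hat E(\gamma+y/\ell)\to0$. In a small fixed neighbourhood of $\gamma$, Proposition~\ref{prop:R} gives $\hat E(\gamma+y/\ell)\ll(1+|y|)^{-1}$. As $q_0>1$, this neighbourhood contributes $o(1)$. On the rest of $[-T,T]$ we have $\hat E\ll1/\ell$, and the contribution is again $o(1)$.

On $|t|>T$ the finite sum contributes $o(1)$. By \eqref{eq:count}, for each integer $k$,
\[
\ell\int_k^{k+1}\frac{dt}{(1+\ell\Delta(t))^{q_0}}\ll\log(|k|+20).
\]
So Proposition~\ref{prop:R} shows that the term involving $R$ contributes $O_\eps(T^{1-q_0+\eps})$, uniformly in $N$. This tends to $0$ as $T\to\infty$.
\end{proof}

We next show how to change the profile of the error. For $\omega\in\RR$, let $m(\omega)\ge0$ be the order of vanishing of $L$ at $r+i\omega$. Frequencies with $m(\omega)=0$ are allowed; they are needed when $p\ne2$.

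\begin{Prop}\label{prop:real}
Let $\omega\in\RR$, $m=m(\omega)$ and $b\in C_c^\infty(0,1)$. There are polynomials $A$ of length at most $N$, with $A^{(j)}(1)\ll N^{-\delta}$ for $j<m_L$, such that
\[
\big\|\Sigma_{LA}(u)-\ell^{-1}b^{(m)}(u/\ell)e^{i\omega u}\big\|_p=o(\ell^{-1/q}).
\]
\end{Prop}

\begin{proof}
For $s=r+it$ and all real $t$, we have
\[
L(s)/s=c\,(i(t-\omega))^m+O(|t-\omega|^{m+1}),\qquad c\ne0.
\]
We take
\[
A(s)=c^{-1}\ell^{m-1}\sum_nb\Big(\frac{\log n}\ell\Big)n^{r-1+i\omega}\,n^{-s}.
\]
Only the integers $N^\delta\le n\le N$ occur. Since $r<1$, the bound for $A^{(j)}(1)$ is immediate. On the line $\Re(s)=r$, the sum differs from the corresponding integral $\ell\,\hat b(\ell(t-\omega))$ by $O(\min(\ell,\tau N^{-\delta}))$. Consequently, for small $\eps>0$,
\[
\frac{L(s)A(s)}s=\widehat{b^{(m)}}(\ell(t-\omega))+O\Big(\frac1{\ell(1+\ell|t-\omega|)^2}\Big)+O\big(\ell^mN^{-\delta\eps}\tau^{2\eps-1}\big).
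\]
Both errors have norm $o(\ell^{-1/q_0})$ in $L^{q_0}$. We conclude by Lemma~\ref{lem:transfer}.
\end{proof}

\section{The distances $d_p$ and proof of Theorem~\ref{thm:asymp}}\label{sec:asymp}

\begin{Lem}\label{lem:cont}
We have $C_{p,\theta}(w)\le\big(\sum_{\rho\in Z}|m_\rho^2w_\rho|^{q_0}\big)^{1/q_0}$. The sum converges if $w_\rho\ll1/|\rho|$.
\end{Lem}

\begin{proof}
The expansion in Legendre polynomials gives $|P_\rho(\theta)|\le m_\rho^2\int_0^1|P_\rho(v)|\,dv$. By the Hausdorff--Young inequality on $\BB$, the norm of $(P_\rho(v))_\rho$ in the sequence space of exponent $\max(p,2)$ is at most $\|P(v,\cdot)\|_{L^{q_0}(\BB)}$. The first assertion follows from H\"older's inequality, and the second from \eqref{eq:count}.
\end{proof}

We put $\mu=\log M=\theta\ell+O(1)$ and $w=w(D)$. The mean value of a continuous almost periodic function exists uniformly with respect to translations. So, on cutting $[0,1]$ into short intervals, we find that for every profile $G$ and every finite exponent $k\ge1$,
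\begin{equation}\label{eq:mean}
\frac1\ell\int_0^\ell|G(u/\ell,u-\mu)|^k\,du\longrightarrow[G]_k^k.
\end{equation}

\medskip\noindent\textbf{Proof of the upper bound.}
Let $w^T$ be the family $w$ with the terms $|\gamma|\ge T$ replaced by $0$, and let
\[
G_T(v,u)=\sum_{\rho\in Z}w^T_\rho\,g_{m_\rho}(v-\theta)e^{i\gamma u}.
\]
Let $\mathcal V$ be the span of the profiles $b^{(m(\omega))}(v)e^{i\omega u}$, where $\omega\in\RR$ and $b\in C_c^\infty(0,1)$. Given $V\in\mathcal V$, we add to $M^{r-s}A_0$ the corresponding combination of the polynomials of Proposition~\ref{prop:real}, each multiplied by $e^{-i\omega\mu}$. We then make the sum admissible, at negligible cost by \eqref{eq:adm} and \eqref{eq:A0adm}. The result $A$ has length at most $N$. By Proposition~\ref{prop:first}, the function $\Sigma_{M^{r-s}D-LA}$ lies within $(\eps(T)+o(1))\ell^{-1/q}$ of
\[
\ell^{-1}(G_T-V)(u/\ell,u-\mu)
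\]
in $L^p$. Using \eqref{eq:mean} and taking the infimum over $V$, we get
\begin{equation}\label{eq:upper}
\limsup_{N\to\infty}\ell^{1/q}d_p(N,M^{r-s}D)\le\inf_{V\in\mathcal V}[G_T-V]_p+\eps(T).
\end{equation}

By the Hahn--Banach theorem, the infimum equals $\int G_T\Phi$ for some $\Phi$ in the unit ball of $L^q([0,1]\times\BB)$ which annihilates $\mathcal V$. For each $\omega$, the function $v\mapsto\int_\BB\Phi(v,u)e^{i\omega u}\,du$ then has vanishing derivative of order $m(\omega)$, in the sense of distributions. So it is a polynomial of degree less than $m(\omega)$, and it is zero if $m(\omega)=0$. The Bochner--Fej\'er means of $\Phi$ in the variable $u$ therefore lie in the unit ball of $\mathcal P$, and their integrals against $G_T$ approach $\int G_T\Phi$. By \eqref{eq:moments},
\[
\int G_TP=\sum_\rho w^T_\rho P_\rho(\theta)\qquad(P\in\mathcal P).
\]
Hence the infimum in \eqref{eq:upper} is at most $C_{p,\theta}(w^T)$. By Lemma~\ref{lem:cont}, this tends to $C_{p,\theta}(w)<\infty$ as $T\to\infty$. \hfill$\square$

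\medskip\noindent\textbf{Proof of the lower bound.}
Fix a non-zero $P\in\mathcal P$. Suppose first that $p=1$. By \eqref{eq:FT}, the function $P(\theta,u-\mu)$ annihilates every $\Sigma_{LA}$. It is bounded by $[P]_\infty$, and its integral against $\Sigma_D(u-\mu)$ is $\sum w_\rho P_\rho(\theta)$. This proves the lower bound for $p=1$.

For $p>1$ we need a test function which is small beyond $u=\ell$. This is the role of Burnol's vectors in \cite{Bu}; we give a substitute which uses no functional equation. Let $Y$ be the finite set of zeros occurring in $P$. Put
\[
Q(s)=\prod_{\rho\in Y}(s-\rho)^{m_\rho},\qquad H(s)=\frac{(s-1)^{m_L}L(s)}{Q(s)},\qquad k=\deg Q+6.
\]
We define a function $\phi$ by
\[
\hat\phi(t)=s(s-1)^{m_L}\,\frac{\overline{H(s)}^{\,k}}{H(s)}\,\frac{U(s)}{(s-2)^j}\qquad(s=r+it).
\]
Here $j$ is a large integer, and $U$ is the polynomial of degree less than $\#Y$ for which $\hat\phi(\gamma)=1$ at each point of $Y$. The map $z\mapsto\bar z^k/z$ extends to a function of class $C^{k-2}$. So $\hat\phi$ and its first $k-2$ derivatives are integrable when $j$ is large, and $\phi(x)\ll(1+|x|)^{2-k}$.

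The Fourier transform of $\phi*\Sigma_L$ is
\[
\overline{H(2r-\bar s)}^{\,k}\,Q(s)U(s)(s-2)^{-j}.
\]
For large $j$ this belongs to the Hardy space of $\Re(s)<r$, so $\phi*\Sigma_L$ is supported in $(-\infty,0]$. Moreover, the transform vanishes to order $m_\rho$ at each $\rho\in Y$. Set
\[
g(u)=\chi_{(-\infty,\ell]}(u)\,P(u/\ell,u-\mu),\qquad\tilde g(u)=\int\phi(x)g(u+x)\,dx.
\]
For $a\le\ell$, Fubini's theorem and Lemma~\ref{lem:Sigma} give
\[
\int\Sigma_L(u-a)\tilde g(u)\,du=\int_\RR(\phi*\Sigma_L)(u-a)\,P(u/\ell,u-\mu)\,du=0.
\]
So $\tilde g$ annihilates $\Sigma_{LA}$ for every $A$ of length at most $N$. Since $\Sigma_{M^{r-s}D-LA}$ is supported in $[0,\infty)$ when $A$ is admissible,
\begin{equation}\label{eq:lower}
\Big|\int\Sigma_D(u-\mu)\tilde g(u)\,du\Big|\le d_p(N,M^{r-s}D)\,\|\tilde g\|_{L^q(0,\infty)}.
\end{equation}
The decay of $\phi$ and the relations $\hat\phi(\gamma)=1$ show that
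\[
\tilde g(u)-g(u)\ll\ell^{-1}\chi_{[0,\ell]}(u)+(1+|u-\ell|)^{-2}\qquad(u\ge0).
\]
The first term comes from replacing $P_\rho((u+x)/\ell)$ by $P_\rho(u/\ell)$, and the second from the cutoff at $\ell$. By dominated convergence, the left side of \eqref{eq:lower} tends to $|\sum w_\rho P_\rho(\theta)|$. By \eqref{eq:mean}, $\|\tilde g\|_{L^q(0,\infty)}\sim\ell^{1/q}[P]_q$. Taking the supremum over $P$ completes the proof of Theorem~\ref{thm:asymp}. \hfill$\square$

\section{Beurling--Nyman type theorems for linear independence}\label{sec:LI}

In this section the $a_n$ are real, so that $Z$ is stable under conjugation. A family $(w_\rho)$ is \emph{symmetric} if $w_{\bar\rho}=\overline{w_\rho}$. We denote by $\mathcal W$ the set of finitely supported symmetric families. A \emph{rotation} is a symmetric family $\xi$ of numbers of modulus $1$, with $\xi_r=1$ if $r\in Z$.

Let $C_p^\flat(w)$ be the supremum defining $C_{p,\theta}(w)$, restricted to those $P$ which do not depend on $v$. Three properties follow from the definitions.
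\begin{itemize}
\item We have $C_{p,\theta}=C_p^\flat$ if $p=1$, or if all the $m_\rho$ equal $1$.
\item For symmetric $w$, the suprema may be taken over real-valued $P$.
\item The suprema do not change when $w_\rho$ is replaced by $e^{-i\gamma a}w_\rho$, with $a\in\RR$.
\end{itemize}

For $c\in\mathcal W$ and an integer $X\ge3$ we put
\[
F_{c,X}(s)=\frac1{\log X}\sum_{n\le X}\Big(\sum_{\rho}c_\rho n^{i\gamma}\Big)n^{r-1-s}.
\]
This polynomial has real coefficients. It is bounded on the line $\Re(s)=r$, uniformly in $X$. As $X\to\infty$, it tends to $c_\rho$ at each $\rho\in Z$, and to $0$ at each point of $\Pi_r$.

\begin{Lem}\label{lem:dense}
Let $w\in\mathcal W$ and let $\xi$ be a rotation. There are equimodular polynomials $D_X,D_X'$ such that, for all $\theta$,
\[
C_{p,\theta}(w(D_X))\to C_{p,\theta}(w),\qquad C_{p,\theta}(w(D'_X))\to C_{p,\theta}(\xi w).
\]
\end{Lem}

\begin{proof}
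Choose a rotation $\lambda$ with $\lambda^2=\xi$. Let $c_\rho=\rho w_\rho\lambda_\rho$, and let $c'$ be $\bar\lambda$ on the support of $w$ and $0$ elsewhere. We take
\[
D_X(s)=F_{c,X}(s)F_{c',X}(s),\qquad D'_X(s)=F_{c,X}(s)\,(X!)^{r-s}F_{c',X}(2r-s).
\]
These are equimodular Dirichlet polynomials. The families $D_X(\rho)/\rho$ and $(X!)^{i\gamma}D_X'(\rho)/\rho$ tend pointwise to $w$ and $\xi w$, and they are $O(1/|\rho|)$ uniformly in $X$. We apply Lemma~\ref{lem:cont} and dominated convergence.
\end{proof}

\begin{Lem}\label{lem:simple}
Let $p>1$. If $C_{p,0}=C_{p,1/2}$ on $\mathcal W$, then every point of $Z$ is a simple zero.
\end{Lem}

\begin{proof}
Let $w\in\mathcal W$ be non-zero. Put $B=C_{p,0}(w)=C_{p,1/2}(w)$ and $B^\flat=C_p^\flat(w)>0$. We first show that $B\le B^\flat$.

Take a real $P\in\mathcal P$ with $[P]_q=1$, and write
\[
f(v)=\sum w_\rho P_\rho(v),\qquad n(v)=\|P(v,\cdot)\|_{L^q(\BB)}^q.
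\]
The space $\mathcal P$ is invariant under affine changes of $v$. So the definition of $C_{p,0}$ gives, for $0<\eps<1/2$,
\[
(\tfrac12-\eps)\,|f(\tfrac12+\eps)|^q\le B^q\int_{1/2+\eps}^1n,\qquad(\tfrac12-\eps)\,|f(\tfrac12-\eps)|^q\le B^q\int_0^{1/2-\eps}n.
\]
Also $|f(v)|^q\le(B^\flat)^qn(v)$ for every $v$. Since $\int_0^1n=1$, we obtain
\begin{equation}\label{eq:corner}
(\tfrac12-\eps)\,\frac{|f(\frac12+\eps)|^q+|f(\frac12-\eps)|^q}{B^q}+\int_{1/2-\eps}^{1/2+\eps}\frac{|f(v)|^q}{(B^\flat)^q}\,dv\le1.
\end{equation}
As $P$ varies, the polynomials $f$ have bounded degree, and they are uniformly bounded on $[0,1]$ by Lemma~\ref{lem:cont}. Since $B=C_{p,1/2}(w)$, some limit $f$ of them has $f(1/2)=B$, and it still satisfies \eqref{eq:corner}. For this $f$, the left side of \eqref{eq:corner} is
\[
1-2\eps+2\eps(B/B^\flat)^q+O(\eps^2).
\]
Hence $B\le B^\flat$.

Suppose now that $r+i\gamma_0$ is a multiple zero, and let $X(u)=\cos(\gamma_0u)$. Then $P=(1-v)X$ belongs to $\mathcal P$, and $[P]_q<\|X\|_{L^q(\BB)}$. So there is a real trigonometric polynomial $g$ with $\|g\|_{L^p(\BB)}=1$ and $\int_\BB gX>[P]_q$. The family $w_\rho=\int_\BB g(u)e^{-i\gamma u}\,du$ lies in $\mathcal W$. It has $C_p^\flat(w)\le1$ by H\"older's inequality, whereas $P$ shows that $C_{p,0}(w)>1$. This contradicts the first part of the proof.
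\end{proof}

We shall use the uniqueness theorem for the cosine transform; see \cite{Ne}. If $q>0$ is not an even integer, then a finite even measure $\lambda$ on the unit sphere of $\RR^n$ is determined by the function $x\mapsto\int|\langle x,y\rangle|^q\,d\lambda(y)$.

\begin{Lem}\label{lem:LI}
\begin{enumerate}
\item Suppose that the positive ordinates of $Z$ are linearly independent. Then, for symmetric $w$, the number $C_p^\flat(w)$ depends only on the moduli $|w_\rho|$, and $C_1^\flat(w)=\sup|w_\rho|$.
\item Suppose that $q=\infty$, or that $q$ is finite and not an even integer. If $C_p^\flat(\xi w)=C_p^\flat(w)$ for all $w\in\mathcal W$ and all rotations $\xi$, then the positive ordinates of $Z$ are linearly independent.
\end{enumerate}
\end{Lem}

\begin{proof}
For $c\in\mathcal W$ we write $X_c(u)=\sum c_\rho e^{-i\gamma u}$.

(1) By Kronecker's theorem, the functions $e^{i\gamma u}$ with $\gamma>0$ are independent and uniformly distributed on $\BB$. So $\|X_c\|_q$ is invariant under rotations of $c$, and $C_p^\flat$ is invariant under rotations of $w$. If $r\in Z$, we can also change the sign of $w_r$, by passing to $-w$ and rotating. Finally $\|X_c\|_\infty=\sum|c_\rho|$, which gives the formula for $C_1^\flat$.

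(2) We have
\[
\|X_c\|_q=\sup\Big\{\Big|\sum c_\rho w_\rho\Big|:\ w\in\mathcal W,\ C_p^\flat(w)\le1\Big\}.
\]
One inequality is the definition of $C_p^\flat$. For the other, we take for $w$ the Fourier coefficients of a real trigonometric polynomial of norm $1$ in $L^p(\BB)$. It follows that $\|X_c\|_q$ is invariant under rotations of $c$.

Let $\gamma_1,\dots,\gamma_k$ be distinct positive ordinates. Let $\Gamma\subset\TT^k$ be the closure of $\{(e^{-i\gamma_ju})_j:u\in\RR\}$, and let $\lambda_\Gamma$ be its Haar measure. We claim that $\Gamma\cup(-\Gamma)=\TT^k$.

Suppose that $q<\infty$. The integral $\int|\Re\sum c_jz_j|^q\,d\lambda_\Gamma(z)$ equals its average over all rotations of $c$. That average is the integral of the same function against the Haar measure of $\TT^k$. We regard $\TT^k$ as a subset of a sphere in $\RR^{2k}$. By the uniqueness theorem, the even part of $\lambda_\Gamma$ is the Haar measure of $\TT^k$, which proves the claim.

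Suppose that $q=\infty$. Invariance gives $\max_{z\in\Gamma}|\Re\sum\bar c_jz_j|=k$ for every $c\in\TT^k$. Thus $c$ or $-c$ lies in $\Gamma$, which again proves the claim.

So the closed subgroup $\Gamma$ has index at most $2$. Since $\TT^k$ is connected, $\Gamma=\TT^k$, and $\gamma_1,\dots,\gamma_k$ are linearly independent.
\end{proof}

\medskip\noindent\textbf{Proof of Theorem~\ref{thm:main}.}
Each of the two assertions implies that $L$ has no zero in $\Pi_r$; for (ii) this follows from \eqref{eq:disc} with $D=1$. So Theorem~\ref{thm:asymp} applies, and (ii) says that
\begin{equation}\label{eq:ii}
C_{p,0}(w(D))=C_{p,1/2}(w(D'))\quad\text{for all equimodular }D,D'.
\end{equation}

Under (i), we have $C_{p,0}=C_{p,1/2}=C_p^\flat$, and \eqref{eq:ii} follows from Lemma~\ref{lem:LI}(1).

Conversely, \eqref{eq:ii} and Lemma~\ref{lem:dense} give $C_{p,0}(w)=C_{p,1/2}(\xi w)$ for all $w\in\mathcal W$ and all rotations $\xi$. Taking $\xi=1$, we see from Lemma~\ref{lem:simple} that the zeros are simple. So $C_p^\flat$ is invariant under rotations, and Lemma~\ref{lem:LI}(2) gives linear independence. \hfill$\square$

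\begin{remark}\label{rem:even}
Let $q=2k$, and assume that $L(r)\ne0$. Expand $\int_\BB X_c^{2k}$ as a trigonometric polynomial in the arguments of the $c_\rho$, $\gamma>0$. Its coefficients are non-negative. Its non-constant terms correspond to the integer relations $\sum n_j\gamma_j=0$ between distinct positive ordinates with
\[
0<\sum|n_j|\le2k,\qquad\sum|n_j|\ \text{even}.
\]
The proof above then shows that (ii) holds if and only if $\Pi_r$ is free of zeros, the zeros on its boundary are simple, and there is no such relation. For $k=1$ there can be none.
\end{remark}

For the remaining results, the zero-free half-plane has to be deduced from invariance alone. The next lemma shows that the zeros in $\Pi_r$ do not affect a target translated far to the right.

\begin{Lem}\label{lem:far}
Assume that $\Sigma_L\in L^1\cap L^p$, and let $I_p$ be the closed span in $L^p(\RR)$ of all translates of $\Sigma_L$. Then
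\[
\limsup_{N\to\infty}d_p(N^2,N^{r-s}D)\le\dist(\Sigma_D,I_p).
\]
Moreover, $I_p=L^p$ if $p>1$, and $I_1=\{f\in L^1:\hat f(\gamma)=0\text{ for all }\rho\in Z\}$.
\end{Lem}

\begin{proof}
Given a finite sum $\sum c_j\Sigma_L(u-x_j)$, let $n_j=\lfloor Ne^{x_j}\rfloor$ and $A(s)=\sum c_jn_j^{r-s}$. For large $N$, the length of $A$ is at most $N^2$. The function $\Sigma_{LA}(u+\log N)$ tends to the given sum in $L^p$, and each derivative of $A$ at $1$ tends to $0$. With \eqref{eq:adm}, this gives the inequality.

By \eqref{eq:FT}, the zero set of $\widehat{\Sigma_L}$ is the discrete set of ordinates of $Z$. The description of $I_1$ is Ditkin's theorem that a countable closed subset of $\RR$ is a set of spectral synthesis \cite[\S7.2]{Ru}.

Let $p>1$. If $\hat f$ is smooth and has compact support disjoint from the ordinates, then $f$ is the convolution of $\Sigma_L$ with a Schwartz function, so $f\in I_p$. Such functions are dense in $L^p$. Indeed, we may start from any $f$ with $\hat f\in C_c^\infty$. Smoothly removing an $\eps$-neighbourhood of one point from its spectrum changes $f$ by $O(\eps^{1/q})$ in $L^p$.
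\end{proof}

\medskip\noindent\textbf{Proof of Corollary~\ref{cor:zeta}.}
Here $\Sigma_\zeta(u)=-e^{-u/2}\{e^u\}$ lies in $L^1\cap L^\infty$. Suppose that the asymptotic relation holds. Taking $D=D'=1$ and using Lemma~\ref{lem:far}, we get $d_p(N^2,1)\to0$. The Riemann Hypothesis follows by \eqref{eq:disc}. By Theorem~\ref{thm:asymp}, the limits in Theorem~\ref{thm:main}(ii) exist and are finite. They are equal by assumption, so (i) holds.

Conversely, under (i) the common limit is at least $2^{-1/q}|D(\rho)/\rho|$ for each zero $\rho$. Up to height $T$, a non-zero $D$ has $O(T)$ zeros, while $\zeta$ has $\gg T\log T$ distinct zeros. So the limit is positive. \hfill$\square$

\medskip\noindent\textbf{Proof of Theorem~\ref{thm:L1}.}
The implication (i)$\Rightarrow$(iii) follows from Theorem~\ref{thm:asymp} and Lemma~\ref{lem:LI}(1), and (iii)$\Rightarrow$(ii) is clear. Assume (ii). Since $D$ and $N^{r-s}D$ are equimodular, \eqref{eq:disc} and Lemma~\ref{lem:far} give
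\begin{equation}\label{eq:contra}
|D(\rho_0)/\rho_0|\le\dist(\Sigma_D,I_1)
\end{equation}
for every $D$ with real coefficients and every zero $\rho_0\in\Pi_r$. We show that no such zero can exist.

Let $\eps>0$ and $f(u)=\Sigma_1(u)=e^{-ru}\chi_{[0,\infty)}(u)$. Choose a real function $f_1\in L^1$ with compact spectrum and $\|f-f_1\|_1\le\eps$. Put $c_\rho=\rho\hat f_1(\gamma)$, so that $c\in\mathcal W$. We have $\Sigma_{F_{c,X}}=f*\lambda_X$, where the measures $\lambda_X$ have bounded total variation and $\hat\lambda_X(t)=F_{c,X}(r+it)$.

Choose a de la Vall\'ee Poussin kernel $V$ such that $\hat V=1$ on the spectrum of $f_1$ and $\|(f-f*V)*\lambda_X\|_1\le\eps$ for all $X$. The Fourier transform of $f*V*\lambda_X-f_1$ is supported in a fixed compact set. It tends to $0$ at each of the finitely many ordinates in that set. So the distance from this function to $I_1$ tends to $0$. For $D=1-F_{c,X}$ we obtain
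\[
\limsup_{X\to\infty}\dist(\Sigma_D,I_1)\le2\eps,\qquad D(\rho_0)\to1.
\]
For small $\eps$ this contradicts \eqref{eq:contra}.

Thus $L$ has no zero in $\Pi_r$, and Theorem~\ref{thm:asymp} gives $d_1(D)=C_1^\flat(w(D))$. By (ii) and Lemma~\ref{lem:dense}, $C_1^\flat$ is invariant under rotations. Lemma~\ref{lem:LI}(2) completes the proof. \hfill$\square$

\section{Some examples and applications}\label{sec:ex}

\subsection{The Riemann zeta function}
We take $r=1/2$ and $D=1$, and we assume the Riemann Hypothesis. For $p=2$, Parseval's formula and the expansion in Legendre polynomials give
\[
C_{2,0}(w)^2=\sum m_\rho^2|w_\rho|^2.
\]
So in the Hilbert space case Theorem~\ref{thm:asymp} reduces to equality in \eqref{eq:burnol}, and the arithmetic of the ordinates disappears.

If the positive ordinates are linearly independent, Theorem~\ref{thm:L1} gives
\[
\inf_{N,\ \sum c_n/n=0}\ \int_0^1\Big|1+\sum_{n\le N}c_n\Big\{\frac1{nt}\Big\}\Big|\,\frac{dt}{\sqrt t}=\frac1{|\rho_1|}=0.0707\ldots,
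\]
where $\rho_1=\frac12+i\,14.1347\ldots$ is the first zero.

If the zeros are also simple, we can evaluate the case $p=4/3$ from the fourth moment of a sum of independent cosines:
\[
\lim_{N\to\infty}(\log N)^{1/4}d_{4/3}(N,1)=\sup_x\frac{2\sum x_\gamma/|\rho|}{\big(12(\sum x_\gamma^2)^2-6\sum x_\gamma^4\big)^{1/4}}.
\]
The sums are over $\gamma>0$, and $x$ runs over the non-zero finitely supported families of non-negative numbers.

\subsection{Dirichlet $L$-functions}
Let $L$ be the Dedekind zeta function of the $k$-th cyclotomic field. It is the product of the $L$-functions of the primitive characters of conductor dividing $k$. Its coefficients are real, and its order at $s=1/2$ is even. With $r=1/2$, assertion (i) of Theorem~\ref{thm:main} therefore says that these $L$-functions satisfy the Riemann Hypothesis, and that the multiset of the non-negative ordinates of their non-trivial zeros is linearly independent. These are the two hypotheses used in \cite{RS} for the prime number race modulo $k$. Theorem~\ref{thm:main} turns their conjunction into a single statement about approximation.

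\subsection{The Selberg class}
Theorem~\ref{thm:asymp} applies to every function of the Selberg class which has no zero in $\Pi_r$, and Theorem~\ref{thm:main} applies to every function of that class with real coefficients. The square integrability of the complementary function, which is a hypothesis in \cite{dR07,DFMR}, is not assumed in these two theorems. It follows from Lemma~\ref{lem:Sigma} once $\Pi_r$ is known to be free of zeros.

\subsection{Zeros in arithmetic progression}
For an example with many relations, let $L(s)=1-2^{r-s}$. Then $\mathcal P$ consists of all trigonometric polynomials of period $\log2$. Periodizing $\Sigma_1$, we obtain unconditionally
\[
\lim_{N\to\infty}(\log N)^{1/q}d_p(N,1)=\frac{\log2}{1-2^{-r}}\Big(\frac{1-2^{-pr}}{pr\log2}\Big)^{1/p}\qquad(1\le p<\infty).
\]

\end{document}
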